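\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\newtheorem{maincor}[maintheo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\XX}{\mathbb X}
\newcommand{\J}{\mathcal J}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\partial}
\newcommand{\HFV}{\widehat{HFV}}
\newcommand{\CV}{\widetilde{CV}}
\newcommand{\Gb}{\overline G}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Vanishing and genus detection in singular link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

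\begin{abstract}
We determine all the links on which Audoux's singular link Floer homology vanishes. They are those which some sphere meets only in double points, all oriented in the same way. This proves Audoux's conjecture on purely singular links and gives a converse to his vanishing theorem for singular connected sums. For all other links, we express the extremal Alexander degrees in terms of Seifert surfaces. Both results come from an isomorphism with the Floer homology of a trivalent spatial graph.
\end{abstract}

\maketitle

\section*{Introduction}

The Vassiliev relation extends a link polynomial to singular links by taking, at each double point, the difference between the positive and the negative resolutions. In \cite{Au09}, B.~Audoux lifted this relation to link Floer homology. His invariant $\HFV(L)$ is the homology of an iterated mapping cone of crossing change maps. It is defined over $\Z$ for an oriented singular link $L\subset S^3$ with \emph{oriented double points}. This means that the plane spanned by the two tangent vectors at each double point is oriented or, equivalently, that the two branches are ordered.

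Finite type conditions are vanishing conditions, so one wants to know when $\HFV(L)$ is zero. The main theorem of \cite{Au09} shows that it is when $L$ has a singular loop. That paper ends with two conjectures. The first predicts vanishing for \emph{singular connected sums}, that is, when some sphere meets $L$ only in one double point, transversally to both branches. Audoux proved it in the later manuscript \cite{Au}. The second predicts vanishing for \emph{purely singular} diagrams, which have double points but no ordinary crossing, when all double points are oriented as the plane. To our knowledge it has remained open, and no necessary topological condition for vanishing was known.

Call an embedded sphere \emph{one-way} if it meets $L$ in a nonempty set of double points and nowhere else, all the first branches crossing it transversally in one direction and all the second branches in the other. Put $\F=\Z/2\Z$. Our main result is the following.

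\begin{maintheo}\label{th:vanishing}
For a singular link $L$ with oriented double points, the following are equivalent:
\begin{enumerate}
\item[i)] $\HFV(L;\Z)=0$;
\item[ii)] $\HFV(L;\F)=0$;
\item[iii)] $L$ admits a one-way sphere.
\end{enumerate}
\end{maintheo}

Throughout, $L$ has $\ell$ components and $k$ double points. Let $L_0$ be the link, with $\ell_0$ components, obtained by the oriented smoothing of all double points. At each of them, join the two smoothed arcs by a short segment, called a \emph{rung}. We get a trivalent spatial graph $\Gamma\supset L_0$. The orientation of a double point tells the left arc from the right one, and its role in the definition of $\HFV$ is to select one of them (see Section~\ref{ssec:columns}). We direct the rung towards the selected arc. One-way spheres then correspond to spheres which avoid $L_0$, meet at least one rung, and are crossed by the rungs in one direction only. The \emph{Seifert digraph} of $L$ has the components of $L_0$ as vertices and the rungs as edges.

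\begin{maincor}\label{cor:main}
The following hold over $\Z$ and over $\F$.
\begin{enumerate}
\item[a)] The second conjecture of \cite{Au09} is true.
\item[b)] If every edge of the Seifert digraph lies on a directed cycle, then $\HFV(L)\neq0$. The converse holds for purely singular diagrams, whatever the orientations of their double points.
\item[c)] $\HFV(L)$ vanishes for all $2^k$ orientations of the double points if and only if $L$ is a singular connected sum.
\item[d)] The crossing change map $\widehat{HF}(L_+)\to\widehat{HF}(L_-)$ of \cite{Au09} between two regular links is an isomorphism if and only if the crossing is nugatory.
\end{enumerate}
\end{maincor}

Nonvanishing follows from a more precise statement. A \emph{Seifert surface} for $L_0$ is a compact oriented surface with boundary $L_0$ and no closed component. We take it transverse to the rungs, and call it \emph{positive} (resp.\ \emph{negative}) if all its intersections with the interiors of the rungs are positive (resp.\ negative). Let $\chi^+$ and $\chi^-$ be the maximal Euler characteristics of positive and of negative Seifert surfaces.

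\begin{maintheo}\label{th:genus}
If $L$ has no one-way sphere, then positive and negative Seifert surfaces exist, and the highest and lowest Alexander degrees of $\HFV(L;\F)$ are
\[
\frac{k+\ell-\chi^+}{2}\qquad\text{and}\qquad-\frac{k+\ell-\chi^-}{2}.
\]
\end{maintheo}

For $k=0$, this is the genus detection theorem of Ozsv\'ath--Szab\'o \cite{OS04} and Ni \cite{Ni06}. Both of our theorems rest on the following description of $\HFV$. Here $V$ is free of rank two, with generators in (Maslov, Alexander) degrees $(0,0)$ and $(-1,-1)$. The symbols $[\,\cdot\,]$ and $\{\,\cdot\,\}$ denote upward shifts of these two gradings.

\begin{maintheo}\label{th:structure}
There is a grid diagram $\Gb$ for $L_0$, of some size $m$, with $k$ additional squares marked by stars, such that, over $\Z$,
\[
\HFV(L)\otimes V^{\otimes(m+k-\ell)}\;\cong\;H^\star(\Gb)\otimes V^{\otimes 2k}\Big\{\frac{k+\ell-\ell_0}{2}\Big\}.
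\]
Here $H^\star(\Gb)$ is defined by counting empty rectangles which contain no $O$, no $X$ and no star. Over $\F$, it is the sutured Floer homology of the exterior of $\Gamma$ with meridional sutures.
\end{maintheo}

Floer homology of spatial graphs is due to Harvey--O'Donnol \cite{HO17} and Bao \cite{Ba14}. Kubota \cite{Ku23} proved combinatorially, over $\F$, that it vanishes when the graph has a cut edge. Our Proposition~\ref{prop:acyclic} is a version of this for cuts with several edges, and its last step is the acyclicity of a complex which he also uses. The proof of Theorem~\ref{th:genus} follows Juh\'asz's proof of genus detection \cite{Ju08}, and relies on his theorems and on those of Gabai. The maps in Lemma~\ref{lem:identities} are modelled on the stabilization maps of \cite[Chapter~5]{OSS15}. The change of basis in Section~\ref{ssec:weights} was suggested by Zibrowius's immersed curves \cite{Zi20}: resolving the two winding arcs at the peak gives a Pochhammer contour, which is one of his special curves. Finally, a variant of the singular theory is related to the oriented smoothing by a mapping cone in \cite[Theorem~4.7]{Au07}.

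\medskip

We use the conventions of \cite{MOST} and \cite{Au09}. A regular grid of size $n$ is drawn on a torus. Its sets of \emph{decorations} are $\OO$ and $\XX$. Horizontal strands run from $O$ to $X$ and pass under vertical ones. A \emph{state} is a set of $n$ lattice points, called dots, with one on each horizontal and each vertical circle. A rectangle from $x$ to $y$ has its south-west and north-east corners in $x$ and the other two in $y$, and the states agree elsewhere. It is \emph{empty} if its interior contains no dot. Let $\J(P,Q)$ be half the number of pairs in $P\times Q$ in which one point is strictly north-east of the other, and extend $\J$ bilinearly. With $M_Q(x)=\J(x-Q,x-Q)+1$, the gradings are
\[
M=M_\OO,\qquad A=\tfrac12(M_\OO-M_\XX)-\tfrac12(n-\ell).
\]
Empty rectangles have signs $\varepsilon(r)$ with the following properties \cite[Sections~2 and~4]{MOST}. Juxtapositions of two empty rectangles from $x$ to $z\ne x$ come in pairs with the same domain and opposite signs. Those from $x$ to $x$ are the rows, each occurring once with sign $+1$, and the columns, each occurring once with sign $-1$.

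\medskip

Section~\ref{sec:grids} constructs the grid $\Gb$. Section~\ref{sec:homology} compares the two chain complexes. Section~\ref{sec:properties} completes the proofs of the three theorems, and Section~\ref{sec:applications} contains the proof of the corollary and some examples.

\section{Reduction of singular grids}\label{sec:grids}

\subsection{Singular columns}\label{ssec:columns}

We recall the construction of \cite{Au09} for a grid $G$ without singular rows, which is the only case we need. Let $n=\#\OO$. Each double point corresponds to a \emph{singular column}, with four decorations in the cyclic order $XXOO$. The first is joined to the third, and the second to the fourth, by arcs bent to the right which meet at the double point.

A singular column can be divided into two regular ones by either of two winding arcs: $\alpha$ gives the positive resolution and $\beta$ the negative one. They meet once between any two cyclically consecutive decorations. One of the two intersections lying between an $X$ and an $O$ is chosen as the \emph{peak}. We name the decorations $D_1,D_2,D_3,D_4$, going up from the peak on the torus. Thus $D_1$ and $D_2$ are of one kind, and $D_3$ and $D_4$ of the other. The arc $\alpha$ passes to the left of $D_1,D_3$ and to the right of $D_2,D_4$, and $\beta$ does the opposite. We place the peak in the row of $D_4$.

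The oriented smoothing joins $D_2$ to $D_3$ and $D_4$ to $D_1$. \emph{The rung is directed from the arc $D_2D_3$, its tail, to the arc $D_4D_1$, its head.} In \cite[Section~2.2]{Au09}, whether the peak has an $O$ or an $X$ above it is decided by comparing the orientation of the double point with that of the plane. Now the four ends, read from top to bottom, go counterclockwise around the double point, and the $X$'s are the incoming ends. Hence, relative to the orientations of the double points, the head is on the same side at all of them, as stated in the introduction.

All resolutions of $G$ share one $n\times n$ toroidal grid, in which each singular column has two halves separated by a \emph{middle circle}. A generator of $\CV(G)$ is a state together with a choice of $\alpha$ or $\beta$ on each middle circle. It is graded as in the corresponding resolution, except that $M$ is lowered by the number of $\beta$'s. A \emph{polygon} from $x$ to $y$ is an empty rectangle whose vertical sides, travelled from $x$ to $y$, follow the winding arcs and may switch from $\alpha$ to $\beta$ at a peak. Its sign is that of the rectangle, multiplied by $-1$ if the left side switches. The differential counts polygons without decorations. We use the following two facts \cite[Lemma~2.1 and Proposition~3.1]{Au09}. A polygon $\pi$ from $x$ to $y$ satisfies
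\begin{equation}\label{eq:degrees}
M(x)-M(y)=1-2\#(\pi\cap\OO),\qquad A(x)-A(y)=\#(\pi\cap\XX)-\#(\pi\cap\OO),
\end{equation}
and, for any grid $G$ of $L$,
\begin{equation}\label{eq:tilde}
H_*\big(\CV(G)\big)\cong\HFV(L)\otimes V^{\otimes(n-\ell)}.
\end{equation}

\subsection{Reduced grids}

\begin{defi}
A grid without singular rows is \emph{reducible} if, for each singular column,
\begin{itemize}
\item[-] $D_2$ and $D_3$ lie in consecutive rows;
\item[-] the other decorations in the rows of $D_1,\dots,D_4$ lie in four distinct regular columns, to the left of the singular one.
\end{itemize}
It is \emph{compact} if, moreover, $D_1,\dots,D_4$ always occupy four consecutive rows, from bottom to top. The \emph{centre} of a singular column is the lattice point of its middle circle between $D_2$ and $D_3$.
\end{defi}

Given a reducible grid $G$, erase the horizontal and the vertical circle through each centre. Then $D_2$ and $D_3$ lie in the same square, and we replace them by a star. The result is the \emph{reduced grid} $\Gb$. It is a regular grid of size $m=n-k$ with $k$ stars. Decorations and stars are together called \emph{markings}.

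We say that $\Gb$ is \emph{block triangular} if, for some $0<a<m$, all markings lie in the two diagonal blocks $[0,a]^2$ and $[a,m]^2$, except for a nonempty set of stars in the south-east block $[a,m]\times[0,a]$.

\begin{lemma}\label{lem:grids}
Every $L$ has a compact grid. If $L$ has a one-way sphere, it also has a reducible grid whose reduced grid is block triangular.
\end{lemma}

\begin{proof}
Take a diagram of $L$. By a planar isotopy, put each double point in a small box so that its four ends leave horizontally through the left side, the two ends of the tail being in the middle. Turn each ordinary crossing so that its upper strand is vertical. Replace the rest of the diagram by horizontal and vertical segments in general position, with at least two vertical segments on every arc between boxes. If the boxes are small enough, each can be replaced by a singular column with four consecutive decorations. This gives a compact grid.

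If there is a one-way sphere, make it a plane perpendicular to the plane of projection. Then $L$ has a diagram made of two discs, containing arbitrary singular tangles, joined by $b\geq1$ parallel bands. Each band carries two strands which meet in one double point, with the tail on the side of the first disc. Put the first disc in the south-west and the second in the north-east. Let the bands leave the first disc eastwards, make nested left turns, and enter the second from below.

Draw the horizontal part of each band with two consecutive rows, and its vertical part with a singular column. The two lower decorations of this column are the ends of the tail, so they are $D_2$ and $D_3$. Place the two upper ones higher than the first disc. Let their strands take a short step to the left before going up to the second disc. Treat the interiors of the discs as above. The resulting grid is reducible.

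Cut it just to the right of the first disc and just above it. The only decorations outside the two diagonal blocks are the $b$ pairs $D_2,D_3$, which become stars in the south-east block. The diagonal blocks of $\Gb$ are squares, because they contain one $X$ in each row and each column.
\end{proof}

A reduced grid defines a spatial graph. Below each row and above each column, draw the segment spanning its markings. At each marking, join the two segments by a short edge crossing the torus.

\begin{lemma}\label{lem:graph}
If $G$ is compact, then $\Gb$ is a grid for $L_0$ and its graph is $\Gamma$. Each rung crosses the torus once, upwards, at its star.
\end{lemma}

\begin{proof}
After smoothing, the head $D_4D_1$ is the vertical segment through the star. The tail $D_2D_3$, together with its two horizontal strands, forms a thin finger pointing to the right. This finger passes under every strand it meets, and the rung joins its tip to the head. Retract the finger until it reaches the first decoration in its two rows, stretching the rung behind it, and merge the two rows. This gives the graph of $\Gb$.
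\end{proof}

\section{Reduction of the singular complex}\label{sec:homology}

In this section, $G$ is a reducible grid.

\subsection{Weighted grids}\label{ssec:weights}

A \emph{weighting} of the toroidal grid over a commutative ring $R$ consists of:
\begin{itemize}
\item[-] a scalar $\omega(s)$ for each square $s$, and a scalar $\omega(e)$ for each vertical edge $e$;
\item[-] a free module $W(p)$, possibly zero, for each lattice point $p$;
\item[-] for each vertical edge $e$, going up from $p$ to $p'$, maps $u_e\colon W(p)\to W(p')$ and $d_e\colon W(p')\to W(p)$ whose two composites are multiplication by $\omega(e)$.
\end{itemize}
A vertical circle is \emph{trivial} if $W=R$ and $u=d=\omega=1$ along it.

For a state $x$, put $W(x)=\bigotimes_{p\in x}W(p)$. A rectangle $r$ from $x$ to $y$ defines a map $\mu(r)\colon W(x)\to W(y)$. It applies the maps $u$ along the left side and the maps $d$ along the right side, and multiplies by the weights of the squares and the vertical edges inside $r$. On $\bigoplus_xW(x)$, set $\p=\sum\varepsilon(r)\mu(r)$, the sum being over empty rectangles.

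\begin{lemma}\label{lem:square}
For a sequence of rectangles starting at $x$, the composite of the maps $\mu$ depends only on $x$ and on the total domain $D$. If it is denoted by $\mu(D)$, then, on $W(x)$,
\[
\p^2=\sum_{\text{rows }D}\mu(D)-\sum_{\text{columns }D}\mu(D).
\]
\end{lemma}

\begin{proof}
The factor coming from the squares depends only on $D$. On a given vertical circle, the dot performs a walk. Suppose that an edge $e$ is travelled $i$ times upwards and $j$ times downwards, and lies inside $l$ rectangles. The multiplicities of $D$ on the right and on the left of $e$ are then $l+i$ and $l+j$. Cancel all backtracks of the walk. What remains is a monotone walk, determined by its origin and by the numbers $i-j$, together with the scalar $\prod_e\omega(e)^{l+\min(i,j)}$. Both depend only on $x$ and $D$. The formula for $\p^2$ now follows from the properties of $\varepsilon$.
\end{proof}

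The complex $\CV(G)$ comes from the following weighting over $\Z$. Decorated squares of regular columns have weight $0$, and all other squares have weight $1$. Only the middle circles are nontrivial, and on them $W=\Z\alpha\oplus\Z\beta$. Let $e_i$ be the edge of a middle circle in the row of $D_i$. On its other edges, $u=d=\Id$ and $\omega=1$. We set $\omega(e_i)=0$ and
\[
\begin{array}{c|c|c|c}
 & e_1,\ e_3 & e_2 & e_4\\ \hline
u & \alpha\mapsto0,\ \beta\mapsto\beta & \alpha\mapsto\alpha,\ \beta\mapsto0 & \alpha\mapsto\alpha-\beta,\ \beta\mapsto0\\
d & \alpha\mapsto\alpha,\ \beta\mapsto0 & \alpha\mapsto0,\ \beta\mapsto\beta & \alpha\mapsto\beta,\ \beta\mapsto\beta
\end{array}
\]
Indeed, a polygon contains $D_i$ when it crosses the middle circle in that row, when its left side passes to the left of $D_i$, or when its right side passes to the right of $D_i$. The last column of the table also records the possible switch at the peak, just above $D_4$.

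We now change basis. At the centre, put $\sigma=\alpha$ and $\tau=\beta$. At the other points of the middle circle, put
\[
(\lambda,\rho)=
\begin{cases}
(\alpha,-\beta)&\text{between $e_1$ and $e_2$},\\
(\beta,\alpha)&\text{between $e_3$ and $e_4$},\\
(\alpha,\alpha-\beta)&\text{between $e_4$ and $e_1$}.
\end{cases}
\]
The table becomes the following one, where the basis vectors not listed are sent to zero:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
 & e_1,\ e_4 & e_2 & e_3\\ \hline
u & \rho\mapsto\rho & \lambda\mapsto\sigma & \tau\mapsto\lambda\\
d & \lambda\mapsto\lambda & \tau\mapsto-\rho & \rho\mapsto\sigma
\end{array}
\end{equation}
Note that a full turn around a middle circle, upwards or downwards, gives the zero map.

\subsection{Statement}

Number the singular columns. Let $C_j\subset\CV(G)$ be spanned by the generators which, in each of the first $j$ singular columns, have their dot at the centre and carry $\sigma$. Since $u$ and $d$ both kill $\sigma$, this is a bigraded subcomplex. It comes from the weighting in which, on the first $j$ middle circles, $W$ is replaced by $\Z\sigma$ at the centre and by $0$ elsewhere.

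Deleting the centres identifies the generators of $C_k$ with the states of $\Gb$. The differential then counts the empty rectangles of $\Gb$ which contain no marking, with signs inherited from $G$. We denote this complex, with the usual gradings of the regular grid $\Gb$, by $C^\star(\Gb)$, and its homology by $H^\star(\Gb)$.

\begin{prop}\label{prop:reduction}
Let $1\le j\le k$.
\begin{enumerate}
\item[i)] If $C_j$ is acyclic, then so is $C_{j-1}$.
\item[ii)] If $G$ is compact, there is a bigraded quasi-isomorphism $C_j\otimes V^{\otimes2}[1]\{1\}\to C_{j-1}$.
\end{enumerate}
\end{prop}

This implies the isomorphism of Theorem~\ref{th:structure}. Indeed, let $G$ be compact. In the positive resolution, $D_2$ is in the square south-west of the centre $c$, and $D_3$ is in the square north-east of it. Let $D$ be either of them. Then $\J(c-D,c-D)=-1$, and $\J(p,c-D)=0$ if $p$ is any other dot or any other decoration of the same kind as $D$. So deleting $c$, $D_2$ and $D_3$ raises both $M_\OO$ and $M_\XX$ by one. Comparing the constants in the definition of $A$, we get
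\[
C_k=C^\star(\Gb)[-k]\Big\{\frac{\ell-k-\ell_0}{2}\Big\}.
\]
It remains to apply part ii) $k$ times and to use \eqref{eq:tilde}. By universal coefficients, the isomorphism also holds over $\F$.

\subsection{Removal of one singular column}

We now prove Proposition~\ref{prop:reduction}. Put $C=C_{j-1}$, and let $c$ be the centre of the $j$-th singular column.

\subsubsection{Auxiliary maps}

Define two weightings over $\Z[z_\NE,z_\NW,z_\SW,z_\SE]$, indexed by $\lambda$ and $\rho$. Outside the $j$-th singular column, both agree with the weighting of $C$. In this column, the middle circle is made trivial, and each of the four squares around $c$ is weighted by the variable named after its position. The squares on the right of $e_1$ and $e_4$ have weight $0$ in the $\lambda$-weighting. The squares on their left have weight $0$ in the $\rho$-weighting. The other squares of the column have weight $1$.

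In both cases, the underlying module is obtained by extension of scalars from a group $I\oplus N$. Here $I$ comes from the states containing $c$, and $N$ from the others. Expand the two operators $\p$ as polynomials in the four variables. Their constant terms, still written $\p$, preserve $I$ and $N$. On $I$, both give the complex $C_j$. We write $N_\lambda$ and $N_\rho$ for $N$ equipped with the two constant terms.

A rectangle which covers just one of the four squares has a corner at $c$. Hence, for $\bullet\in\{\lambda,\rho\}$, the coefficients of the single variables are maps
\[
\NE_\bullet,\ \SW_\bullet\colon I\to N_\bullet,\qquad \NW_\bullet,\ \SE_\bullet\colon N_\bullet\to I.
\]
Let $H_\lambda$ be the coefficient of $z_\NW z_\SW$ for the $\lambda$-weighting, and $H_\rho$ the coefficient of $z_\NE z_\SE$ for the $\rho$-weighting. They count rectangles with $c$ in the interior of a vertical side, so they map $N$ to $N$ and vanish on $I$.

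\begin{lemma}\label{lem:identities}
$N_\lambda$ and $N_\rho$ are complexes, and the eight corner maps anticommute with $\p$. Moreover,
\begin{gather}
\NW_\lambda\SW_\lambda=-\Id,\qquad \SW_\lambda\NW_\lambda+\p H_\lambda+H_\lambda\p=-\Id,\label{eq:left}\\
\SE_\rho\NE_\rho=-\Id,\qquad \NE_\rho\SE_\rho+\p H_\rho+H_\rho\p=-\Id,\label{eq:right}\\
\NW_\bullet\NE_\bullet=0,\qquad\SE_\bullet\SW_\bullet=0.\label{eq:rows}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:square}. Every row and every regular column contains a square of weight $0$. The halves of the other singular columns contribute nothing, since they involve a full turn around a middle circle. One half of the $j$-th column contains squares of weight $0$. Only the other half remains. So the square of the full operator is $-z_\NW z_\SW\,\Id$ for $\lambda$, and $-z_\NE z_\SE\,\Id$ for $\rho$.

Now compare coefficients. For \eqref{eq:rows}, use the coefficients of $z_\NW z_\NE$ and $z_\SW z_\SE$ on $I$, and note that no rectangle leaving a state which contains $c$ has $c$ in the interior of a side.
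\end{proof}

\subsubsection{Filtration}

As a group, $C=I\tau\oplus N\lambda\oplus N\rho\oplus I\sigma$, where the Greek letter is the vector carried by the dot on the $j$-th middle circle. By \eqref{eq:table}, the differential is given, for $x\in I$ and $y\in N$, by
\begin{equation}\label{eq:differential}
\begin{aligned}
\p(x\tau)&=(\p x)\tau+\NE_\lambda(x)\lambda-\SW_\rho(x)\rho,&\qquad
\p(y\lambda)&=(\p y)\lambda+\SE_\lambda(y)\sigma,\\
\p(x\sigma)&=(\p x)\sigma,&
\p(y\rho)&=(\p y)\rho+\NW_\rho(y)\sigma.
\end{aligned}
\end{equation}
Here $\p y$ is computed in $N_\lambda$ on the first line and in $N_\rho$ on the second. Thus $C$ has a three-step filtration with quotients $I$, $N_\lambda\oplus N_\rho$ and $I$. By \eqref{eq:left} and \eqref{eq:right}, the maps $\SW_\lambda\colon I\to N_\lambda$ and $\NE_\rho\colon I\to N_\rho$ induce isomorphisms on homology. This proves part i).

\subsubsection{Splitting}

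From now on, $G$ is compact.

\begin{lemma}\label{lem:triple}
We have $\SE_\lambda H_\lambda\NE_\lambda=\NW_\rho H_\rho\SW_\rho$.
\end{lemma}

\begin{proof}
Give the heights $-,0,+$ to the three horizontal circles which separate the rows of $D_1,\dots,D_4$. Let $x$ be a state containing $c$. Let $v_-,v_0,v_+$ be the vertical circles carrying its dots at these heights, so that $v_0$ is the middle circle.

In the left-hand composite, the dot on $v_0$ goes up, then down past $c$, then up to $c$. It cannot go up along $e_1$ or $e_4$, so its heights are $0,+,-,0$. In the right-hand composite, they are likewise $0,-,+,0$. Hence each side counts at most one sequence of rectangles starting at $x$.

Suppose that, going to the right from $v_0$, one meets $v_-$ before $v_+$. Then the second rectangle of each sequence contains the dot at height $0$, and both sides vanish. Otherwise, all the rectangles are empty. Recording the heights of the dots on $(v_-,v_0,v_+)$, the two sequences are the first and the last lines of
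\begin{gather*}
(-,0,+)\to(-,+,0)\to(+,-,0)\to(+,0,-),\\
(-,0,+)\to(0,-,+)\to(+,-,0)\to(+,0,-),\\
(-,0,+)\to(0,-,+)\to(0,+,-)\to(+,0,-).
\end{gather*}
All three lines decompose the rectangle of height two which extends from $v_-$ to $v_+$. Consecutive lines differ by the two decompositions of a juxtaposition of two rectangles, so the first and the last have the same sign. The two weightings agree in the rows of $D_2$ and $D_3$. By Lemma~\ref{lem:square}, the two sequences therefore give the same map $\mu$.
\end{proof}

Define four maps $I\to C$ by
\begin{gather*}
\iota_\sigma(x)=x\sigma,\qquad\iota_\lambda(x)=\SW_\lambda(x)\lambda,\qquad\iota_\rho(x)=\NE_\rho(x)\rho,\\
\iota_\tau(x)=x\tau+H_\lambda\NE_\lambda(x)\lambda-H_\rho\SW_\rho(x)\rho.
\end{gather*}
The first is a chain map. By \eqref{eq:rows} and \eqref{eq:differential}, the next two anticommute with $\p$, and we make them chain maps by multiplying by $(-1)^{M(x)}$. Lemma~\ref{lem:identities} gives
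\[
\p H_\lambda\NE_\lambda=-\NE_\lambda+H_\lambda\NE_\lambda\p,\qquad
\p H_\rho\SW_\rho=-\SW_\rho+H_\rho\SW_\rho\p.
\]
Therefore, by \eqref{eq:differential} and Lemma~\ref{lem:triple},
\[
(\p\iota_\tau-\iota_\tau\p)(x)=\big(\SE_\lambda H_\lambda\NE_\lambda-\NW_\rho H_\rho\SW_\rho\big)(x)\,\sigma=0.
\]

We turn to the gradings, with $I$ graded as $C_j=I\sigma$. In the original basis, every term of $\iota_\lambda(x)$ is reached from $x\sigma$ by a polygon which contains $D_2$ and no other decoration. The same holds for $\iota_\rho(x)$ and $D_3$. By \eqref{eq:degrees}, these two maps have bidegrees $(1,1)$ and $(-1,-1)$, in some order.

Next, $x\tau$ and $x\sigma$ have the same bidegree. Indeed, passing from $\alpha$ to $\beta$ puts each of the pairs $D_1,D_2$ and $D_3,D_4$ in south-west/north-east position. This raises $\J(\OO,\OO)$ and $\J(\XX,\XX)$ by one. It does not change $\J(x,\OO)$ or $\J(x,\XX)$, since $c$ is above both members of the first pair and below both members of the second. So $A$ is unchanged, and the increase of $M$ is cancelled by the shift attached to $\beta$. We replace $\iota_\tau$ by its homogeneous part of bidegree $(0,0)$. This is still a chain map, with the same $\tau$-component.

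Together, the four maps form a bigraded chain map $C_j\otimes V^{\otimes2}[1]\{1\}\to C$. It respects the three-step filtrations. On the quotients it induces, up to signs, $\Id$, $\SW_\lambda\oplus\NE_\rho$ and $\Id$. It is hence a quasi-isomorphism, which proves part ii).\qed

\section{Geometric properties}\label{sec:properties}

\subsection{Acyclicity}

\begin{prop}\label{prop:acyclic}
If $\Gb$ is block triangular, then $C^\star(\Gb)$ is acyclic over $\Z$.
\end{prop}

\begin{proof}
The closed block $Q=[0,a]\times[a,m]$ is embedded in the torus and contains no marking. We first construct a function $w$ on the squares which vanishes on $Q$, is positive on all other unmarked squares, and has sum zero on each row and each column.

Write $(i,j)$ for the square in row $i$ and column $j$. Let $(i_0,j_0)$ be a star in the south-east block. For an unmarked square $(i,j)$ outside $Q$, let $(i,j')$ and $(i',j)$ be the squares containing the $X$'s of its row and of its column. Consider the chain
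\[
(i,j)+(i',j')-(i,j')-(i',j)
\]
if $(i,j)$ is in a diagonal block, and the chain
\[
(i,j)+(i_0,j')+(i',j_0)-(i,j')-(i',j)-(i_0,j_0)
\]
if it is in the south-east block. Each of these chains avoids $Q$, has zero row and column sums, and is negative only on marked squares. We take for $w$ the sum of all of them.

Two domains connecting the same states differ by a combination of rows and columns. So there is a function $f$ on the states such that $f(x)-f(y)=w(r)$ for every rectangle $r$ from $x$ to $y$. It filters $C^\star(\Gb)$, and the associated graded differential counts the empty rectangles contained in $Q$.

A state has $a+1$ dots on the vertical circles which meet $Q$, and $m-a+1$ dots on the horizontal circles which meet $Q$. It has $m$ dots in all, so at least two of them lie in $Q$. The graded complex splits according to the dots outside $Q$. A summand is generated by all the bijections between $h\geq2$ fixed vertical segments and $h$ fixed horizontal segments of $Q$.

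In the disc $Q$, a domain is determined by the two states it connects. We can thus filter the summand by the area lying outside the strip between the two leftmost of these vertical segments. The new graded complex splits into pairs of generators, which differ by exchanging the heights of the two leftmost dots. The two members of a pair are connected by exactly one rectangle in $Q$, and it is empty. Each pair is therefore a complex $\Z\xrightarrow{\pm1}\Z$.
\end{proof}

Together with Lemma~\ref{lem:grids}, Proposition~\ref{prop:reduction}~i) and \eqref{eq:tilde}, this proves iii)$\Rightarrow$i) in Theorem~\ref{th:vanishing}. The implication i)$\Rightarrow$ii) follows from universal coefficients. The last one is contained in Theorem~\ref{th:genus}, to which we now turn.

\subsection{The sutured exterior}

In the rest of this section, $G$ is compact and the coefficients are in $\F$. Remove a small disc around each marking of $\Gb$. With the horizontal and the vertical circles, we get a balanced sutured Heegaard diagram \cite{Ju06}. By Lemma~\ref{lem:graph}, it presents the exterior $(Y,\gamma)$ of $\Gamma$, with one meridional suture on each rung and $2m$ on $L_0$.

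The components of $R_-(\gamma)$ correspond to the rows, and those of $R_+(\gamma)$ to the columns. They are annuli, except for one pair of pants in $R_-(\gamma)$ at each tail and one in $R_+(\gamma)$ at each head. In particular, $(Y,\gamma)$ is \emph{strongly balanced}: $R_+$ and $R_-$ have the same Euler characteristic on each component of $\p Y$.

A periodic domain is a combination of rows and columns which vanishes at the $X$'s. Its total area is then zero, so the diagram is admissible. By \cite{MOS}, the holomorphic discs of index one in a grid are counted by the empty rectangles. Hence, as in \cite[Theorem~6.6]{HO17},
\begin{equation}\label{eq:sfh}
H^\star(\Gb;\F)\cong SFH(Y,\gamma).
\end{equation}
This completes the proof of Theorem~\ref{th:structure}.

Recall that $(Y,\gamma)$ is \emph{taut} if $Y$ is irreducible and if $R(\gamma)=R_+\cup R_-$ is incompressible and minimizes the Thurston norm in its class in $H_2(Y,\gamma)$.

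\begin{lemma}\label{lem:taut}
If $\Gamma$ is not split and has no one-way sphere, then $(Y,\gamma)$ is taut.
\end{lemma}

\begin{proof}
Since $\Gamma$ is not split, $Y$ is irreducible. An essential curve in $R(\gamma)$ is parallel to a suture. A compressing disc would thus give a sphere meeting $\Gamma$ exactly once. By parity, the intersection point would be on a rung, and the sphere would be one-way.

Let $F\subset Y$ be a connected, oriented, properly embedded surface with $\p F\subset\gamma$. We may assume that its $p$ boundary curves are essential in $\gamma$, since capping off the other ones does not increase the norm. Cap $F$ with meridian discs to get a closed surface of genus $g$, and let $\nu(F)$ be its algebraic intersection number with the union of the rungs. A closed surface meets $L_0$ an even number of times, so $p-|\nu(F)|$ is even and nonnegative. Hence
\[
-\chi(F)=2g-2+p\geq|\nu(F)|,
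\]
unless $g=0$ and $p=|\nu(F)|$. In that case $p=0$, since the capped surface would otherwise be a one-way sphere. So the norm of $F$ is always at least $|\nu(F)|$.

The number $\nu$ is additive and depends only on the class in $H_2(Y,\gamma)$. On $R(\gamma)$ it is equal to $2k$, which is the norm of $R(\gamma)$.
\end{proof}

\subsection{Extremal degrees}

We need the following results on sutured manifolds.
\begin{enumerate}
\item[(S1)] A taut balanced sutured manifold has nonzero $SFH$ \cite[Theorem~1.4]{Ju08}. By the K\"unneth formula \cite[Proposition~9.15]{Ju06}, so does a connected sum of such manifolds.

\item[(S2)] Let $(Y,\gamma)$ be strongly balanced. Let $v_0$ be the standard vector field along $\p Y$, and $t$ a trivialization of $v_0^\perp$. Let $F$ be a generic decomposing surface with no closed component, such that $F\cap R(\gamma)$ has no closed component. Put
\[
c(F,t)=\chi(F)+I(F)-r(F,t).
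\]
Here $I(F)$ is the rotation along $\p F$ of the projection of $v_0$ to $TF$, relative to the tangent of $\p F$. Likewise, $r(F,t)$ is the rotation of the projection of the normal of $F$ to $v_0^\perp$, relative to $t$. Then $SFH(Y,\gamma,\s)=0$ whenever $\langle c_1(\s,t),[F]\rangle<c(F,t)$ \cite[Theorem~2]{Ju10}. The $SFH$ of the manifold obtained by decomposing along $F$ is a direct sum of groups $SFH(Y,\gamma,\s)$ for which $\langle c_1(\s,t),[F]\rangle=c(F,t)$ \cite[Theorem~1.3 and Lemma~3.10]{Ju08}.

\item[(S3)] Let $(Y,\gamma)$ be taut and balanced, with $R(\gamma)$ planar. Let $z\in H_2(Y,\p Y)$ have nonzero boundary, and pair nontrivially with at most two boundary curves of each component of $R(\gamma)$. Then there is a decomposition along a surface of class $z$ whose result is taut. This surface can be chosen to meet each component of $R(\gamma)$ in parallel, coherently oriented, nonseparating arcs. This is due to Gabai, and is stated in \cite[Lemma~2.9]{Ju10}.

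\item[(S4)] If a sutured manifold, with sutures on each of its components, has a decomposition whose result is taut, then it is taut \cite[Lemma~0.4]{Ga87}.
\end{enumerate}

Let $S$ be a positive Seifert surface and put $F=S\cap Y$. We may assume that $F$ crosses each suture of $L_0$ once, and that its other boundary curves lie in the annuli of $\gamma$ around the stars. Since $S$ is positive and the rungs cross the torus upwards, these curves are oriented as the sutures. So $F$ satisfies the hypotheses of (S2). We write $\s(x)$ for the $\mathrm{Spin}^c$ structure of a state $x$ of $\Gb$.

\begin{lemma}\label{lem:chern}
For a suitable $t$ and for every state $x$,
\[
\langle c_1(\s(x),t),[F]\rangle-c(F,t)=\ell_0-\chi(S)-2A(x).
\]
\end{lemma}

\begin{proof}
Forgetting the stars amounts to gluing a product $D^2\times[0,1]$ to $Y$ along the suture of each rung. This gives the sutured exterior $Y_0$ of $L_0$. Let $t_0$ be the meridional trivialization on $\p Y_0$. Extend it over the products as a horizontal unit vector field, and let $t$ be the induced trivialization on $\p Y$. Extending vector fields vertically over the products sends $\s(x)$ to the structure $\s_0(x)$ which $x$ defines on $Y_0$. Since $t$ extends over the products,
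\[
\langle c_1(\s(x),t),[F]\rangle=\langle c_1(\s_0(x),t_0),[S]\rangle=-2A(x)-(m-\ell_0).
\]

The second equality is the usual description of the Alexander grading of a link, and we only check its normalization. For a rectangle $r$ from $x$ to $y$, the class $\s_0(x)-\s_0(y)$ is dual to the difference of the upward flow lines through $x$ and through $y$ \cite[Section~4]{Ju06}. This cycle is homologous to $-\p r$. Since $L_0$ crosses the torus upwards at the $X$'s, we have $\mathrm{lk}(\p r,L_0)=A(x)-A(y)$. So the equality holds up to a constant. This constant is zero because, on the Floer homology of $Y_0$, the values of $c_1$ are symmetric about $0$ and those of $A$ are symmetric about $-(m-\ell_0)/2$.

It remains to compute $c(F,t)$; see \cite[Lemma~3.9]{Ju08}. The curves of $\p F$ parallel to $L_0$ cross the sutures $2m$ times, and so contribute $-m$ to $I$. They contribute $0$ to $r$, since along them the normal of $F$ has a nonzero meridional component. Each intersection of $S$ with a rung removes a disc from $S$, and the new boundary curve contributes $0$ to $I$. It contributes $-1$ to $r$: the projected normal is radial, $t$ extends over the disc, and the curve is oriented against the boundary of the disc. The changes in $\chi$ and in $r$ cancel, so $c(F,t)=\chi(S)-m$.
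\end{proof}

\begin{prop}\label{prop:top}
If $\Gamma$ has no one-way sphere, then positive Seifert surfaces exist and the highest Alexander degree of $H^\star(\Gb;\F)$ is $(\ell_0-\chi^+)/2$.
\end{prop}

\begin{proof}
Let $S$ be a positive Seifert surface. By \eqref{eq:sfh}, (S2) and Lemma~\ref{lem:chern}, the homology vanishes in degrees above $(\ell_0-\chi(S))/2$. In that degree, it contains the $SFH$ of the manifold obtained by decomposing along $S\cap Y$. It is therefore enough to find one positive $S$ for which this last group is nonzero.

Suppose first that $\Gamma$ is not split, so that $(Y,\gamma)$ is taut by Lemma~\ref{lem:taut}. Let $z$ be the class dual to the linking number with $L_0$. It pairs to $\pm1$ with the sutures of $L_0$ and to $0$ with those of the rungs. So (S3) applies and gives a surface $F'$. By these intersection numbers, $F'$ meets each component of $R(\gamma)$ in exactly one arc, which joins its two sutures on $L_0$. Hence $\p F'$ consists of one curve running once along each component of $L_0$, and of some copies of the sutures of the rungs. The latter are oriented as the sutures, since $F'$ is a decomposing surface.

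Adding annuli and meridian discs, we extend $F'$ to a surface bounded by $L_0$ which the rungs cross positively. Let $S$ be the union of its components with nonempty boundary. The decomposition along $F'$ can be performed by cutting first along $S\cap Y$ and then along the other components. By (S4), the result of the first step is taut. It is also balanced, so its $SFH$ is nonzero by (S1).

In general, $\Gamma$ is a distant union of graphs which are not split. None of them has a one-way sphere, since the others could be shrunk away from it. Take for $S$ the distant union of the surfaces just constructed. The decomposed manifold is then a connected sum of taut balanced sutured manifolds, and (S1) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:genus}]
The highest degree of $V$ is $0$. By Theorem~\ref{th:structure} and Proposition~\ref{prop:top}, the highest degree of $\HFV(L;\F)$ is
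\[
\frac{\ell_0-\chi^+}{2}+\frac{k+\ell-\ell_0}{2}=\frac{k+\ell-\chi^+}{2}.
\]
Now exchange the $O$'s and the $X$'s of $\Gb$. This reverses $L_0$ and replaces $A$ by $-A-(m-\ell_0)$. It changes neither the rungs nor the differential. By Proposition~\ref{prop:top}, negative Seifert surfaces exist, and the lowest degree of $H^\star(\Gb;\F)$ is $-(m-\ell_0)-(\ell_0-\chi^-)/2$. The lowest degree of $\HFV(L;\F)$ is thus
\[
-(m-\ell_0)-\frac{\ell_0-\chi^-}{2}-2k+\frac{k+\ell-\ell_0}{2}+(m+k-\ell)=-\frac{k+\ell-\chi^-}{2}.\qedhere
\]
\end{proof}

\section{Applications and computations}\label{sec:applications}

\subsection{Proof of Corollary~\ref{cor:main}}

By Theorem~\ref{th:vanishing}, each statement reduces to one about spheres.

\medskip

a) For a purely singular diagram, $\Gamma$ lies in the plane. Choose a rung and a Seifert circle to which it is attached, and push this circle slightly to the side of the rung. If all double points are oriented as the plane, the rungs attached on that side either all leave the circle or all enter it. The pushed circle is then the equator of a one-way sphere.

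\medskip

b) A rung which crosses a one-way sphere lies on no directed cycle. Conversely, suppose that $\Gamma$ is planar and that a rung $e$ lies on no directed cycle. Consider the Seifert circles which can be reached by a directed path from the head of $e$. Let $U$ be a thin planar neighbourhood of these circles and of the rungs between them. Every rung which meets $\p U$ enters $U$, and $e$ is one of them. The component of $\p U$ crossed by $e$ is the equator of a one-way sphere.

\medskip

c) The sphere defining a singular connected sum is one-way for every orientation, which recovers the theorem of \cite{Au}. The converse is a spatial analogue of Robbins's theorem on strong orientations of graphs \cite{Ro39}. As in \cite{BT80}, we direct the edges one at a time.

Assume that $L$ is not a singular connected sum. Suppose that some of the rungs are directed. Call a cooriented sphere \emph{bad} if it avoids $L_0$, meets at least one rung, and meets only directed rungs, always positively. Initially there is no bad sphere. We show that, if there is none, then any undirected rung $e$ can be directed without creating one.

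Otherwise, there are two spheres $\Sigma_1$ and $\Sigma_2$ which avoid $L_0$, meet $e$ once each with opposite signs, and otherwise meet only directed rungs, positively. (They meet $e$ only once because, along an arc, the signs of the intersections with a sphere alternate.) Choose such a pair, transverse and with the fewest circles of intersection. No such circle bounds a disc in $\Sigma_1$ or $\Sigma_2$ which avoids $\Gamma$. Indeed, we could compress the other sphere along an innermost such disc and keep the component which meets $e$.

Let $F$ be the oriented double curve sum of $\Sigma_1$ and $\Sigma_2$, so that $\chi(F)=4$. Every spherical component of $F$ meets $\Gamma$, because it is one of the $\Sigma_i$ or contains a disc of some $\Sigma_i$ bounded by a circle of intersection. Tube $F$ along the segment of $e$ between its two intersection points. The new surface is cooriented, avoids $e$ and has Euler characteristic $2$. It therefore has a spherical component.

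If this sphere does not contain the tube, it is bad. If it does, it comes from two spheres meeting $e$ once each. Both of them meet another rung, since $L$ is not a singular connected sum, so it is bad again. This is a contradiction. Once all the rungs are directed, there is thus no one-way sphere.

\medskip

d) The cone of the crossing change map computes $\HFV$ of the link with one double point at that crossing \cite[Corollary~2.3]{Au09}. When $k=1$, a one-way sphere is a sphere which meets $\Gamma$ only once, on the rung. Such a sphere exists exactly when the crossing is nugatory.\qed

\subsection{Examples}

Take two knots on either side of a sphere, and join them by $k\geq2$ rungs which cross the sphere once each and are otherwise arbitrarily knotted. For any singular link with this graph, $\HFV$ vanishes for exactly two of the $2^k$ orientations, namely those for which all the rungs cross the sphere in the same direction. None of these links is a singular connected sum, and none is purely singular if one of the two knots is nontrivial.

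For a purely singular diagram with $s$ Seifert circles, the Seifert discs avoid the interiors of the rungs, so $\chi^+=\chi^-=s$. When the homology over $\F$ is nonzero, its extremal degrees are thus $\pm(k+\ell-s)/2$.

Make $k=1$, $2$ or $3$ crossings of the standard trefoil diagram singular. Then $L_0$ is a Hopf link, an unknot or a two-component unlink. A one-way sphere exists only when $k=3$ and the three orientations agree. In all other cases $\chi^\pm=k-1$, and the extremal degrees are $\pm1$. This agrees with the computer calculations of \cite[Section~4]{Au09}. The singularization of $9_{44}$ computed there has extremal degrees $1$ and $-2$. By Theorem~\ref{th:genus}, this asymmetry means that $\chi^+=\chi^-+2$.

\begin{thebibliography}{MOST07}

\bibitem[Au07]{Au07} B.~Audoux, \emph{G\'en\'eralisation de l'homologie d'Heegaard-Floer aux entrelacs singuliers \& raffinement de l'homologie de Khovanov aux entrelacs restreints}, Ph.D. thesis, Toulouse, 2007, arXiv:0803.4478.

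\bibitem[Au09]{Au09} B.~Audoux, \emph{Singular link Floer homology}, Algebr. Geom. Topol. \textbf{9} (2009), 495--535. Numbering as in arXiv:0705.2377.

\bibitem[Au]{Au} B.~Audoux, \emph{A geometrical point of view on singular link Floer homology}, draft, available on its author's web page at the Institut de Math\'ematiques de Marseille.

\bibitem[Ba14]{Ba14} Y.~Bao, \emph{Floer homology and embedded bipartite graphs}, arXiv:1401.6608.

\bibitem[BT80]{BT80} F.~Boesch and R.~Tindell, \emph{Robbins's theorem for mixed multigraphs}, Amer. Math. Monthly \textbf{87} (1980), 716--719.

\bibitem[Ga87]{Ga87} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem[HO17]{HO17} S.~Harvey and D.~O'Donnol, \emph{Heegaard Floer homology of spatial graphs}, Algebr. Geom. Topol. \textbf{17} (2017), 1445--1525.

\bibitem[Ju06]{Ju06} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

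\bibitem[Ju08]{Ju08} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem[Ju10]{Ju10} A.~Juh\'asz, \emph{The sutured Floer homology polytope}, Geom. Topol. \textbf{14} (2010), 1303--1354. Numbering as in arXiv:0802.3415.

\bibitem[Ku23]{Ku23} H.~Kubota, \emph{Grid homology for spatial graphs and a K\"unneth formula of connected sums}, arXiv:2308.03324.

\bibitem[MOS09]{MOS} C.~Manolescu, P.~Ozsv\'ath and S.~Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. \textbf{169} (2009), 633--660.

\bibitem[MOST07]{MOST} C.~Manolescu, P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston, \emph{On combinatorial link Floer homology}, Geom. Topol. \textbf{11} (2007), 2339--2412.

\bibitem[Ni06]{Ni06} Y.~Ni, \emph{A note on knot Floer homology of links}, Geom. Topol. \textbf{10} (2006), 695--713.

\bibitem[OS04]{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

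\bibitem[OSS15]{OSS15} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. \textbf{208}, Amer. Math. Soc., 2015.

\bibitem[Ro39]{Ro39} H.~E.~Robbins, \emph{A theorem on graphs, with an application to a problem of traffic control}, Amer. Math. Monthly \textbf{46} (1939), 281--283.

\bibitem[Zi20]{Zi20} C.~Zibrowius, \emph{Peculiar modules for 4-ended tangles}, J. Topol. \textbf{13} (2020), 77--158.

\end{thebibliography}

\end{document}
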